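\documentclass[a4paper]{amsart}
\usepackage{amssymb, booktabs, tikz}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\Dfn}[1]{\emph{\color{blue}#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DyckP}{\mathcal{D}^{0}}
\newcommand{\DyckH}{\mathcal{D}^{\mathrm r}}
\DeclareMathOperator{\LK}{LK}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pd}{pd}

\title[Regular simple modules via minimal relations]
{A short proof of the classification of\\ 2-regular simple modules for Nakayama algebras}
\author{Claude}
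\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marczinzik, Rubey and Stump classified the $1$-regular and the $2$-regular simple modules of Nakayama algebras by statistics on ordinary and periodic Dyck paths.
We give a short, self-contained proof of their classification.
We first read off both properties from the minimal relations of the algebra, and then pass from the relations to the required Dyck path in one step.
The proof also removes a hypothesis in the cyclic case, where the classification now applies to every Nakayama algebra that is not selfinjective.
\end{abstract}

\maketitle

\section{Introduction}

A \Dfn{Nakayama algebra}, in this note, is an algebra $A=\FF Q/I$ over a field~$\FF$, where the quiver~$Q$ is a linearly oriented line or an oriented cycle and the ideal~$I$ is admissible.
We speak of an \Dfn{LNakayama algebra} in the first case and of a \Dfn{CNakayama algebra} in the second.
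Such an algebra is encoded by a Dyck path~$D$, which is periodic if~$Q$ is a cycle.
Its $2$-regular simple modules are of interest because, by a theorem of Enomoto~\cite{En}, they govern the exact structures on the category of finitely generated projective modules.

Marczinzik, Rubey and Stump~\cite{MRS} showed how to find the $1$- and $2$-regular simple modules from~$D$.
For LNakayama algebras they are the $1$-rises and the $2$-hills of the image of~$D$ under an explicit bijection~$\phi$ \cite[Theorem~3.14]{MRS}.
For CNakayama algebras whose path has a return or a rectangle, they are the $1$-cuts and the $2$-hills of the image of~$D$ under a periodic version of the Lalanne-Kreweras involution~$\LK$ \cite[Theorem~3.33]{MRS}.
Our purpose is to give a simpler proof of these two main results.

\medskip

The proof in~\cite{MRS}, the only earlier one that we know, uses projective resolutions, injective coresolutions and several dimension counts to reach equations for the Kupisch series.
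It follows these equations through the geometric construction of~$\LK$.
The map~$\phi$ is then assembled from~$\LK$, the Billey-Jockusch-Stanley bijection, the cycle diagram of a permutation and an auxiliary composition.
The periodic involution needs two definitions and a reduction to finite paths.

We work with the minimal relations instead, and call a vertex \emph{free} if it is not an inner vertex of any of them.
The whole argument is contained in the following dictionary.
\begin{center}
\smallskip
\begin{tabular}{lll}
\toprule
Relations of $A$ & $\phi(D)$ & $\LK(D)$\\
\midrule
none begins or ends with the arrow $i\to i+1$ & $1$-rise at $i$ & $1$-cut at $i$\\
the vertex $t$ is free & contains $(t,t)$ & contains $(t,t)$\\
\bottomrule
\end{tabular}
\smallskip
\end{center}
The first row describes the $1$-regular simple modules.
The simple module at~$i$ is $2$-regular exactly when $i$ and $i+2$ are free and $i+1$ is not, and the second row turns this condition into a $2$-hill.
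We define our map~$\phi$ directly from the relations, with no use of~$\LK$ or of permutations, and we define~$\LK$ by one formula for ordinary and periodic paths alike.

\medskip

Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:reg} contains the criterion in terms of relations (Theorem~\ref{thm:relations}) and the two main results (Theorems~\ref{thm:phi} and~\ref{thm:LK}).
The second is stronger than its counterpart in~\cite{MRS}, since it needs neither a return nor a rectangle.
No result of~\cite{MRS} is used in the proofs.

\medskip

The ingredients have the following sources.
Computing syzygies from minimal relations is standard for monomial algebras, see~\cite{GHZ}.
Sen~\cite{Se} studies CNakayama algebras through their relations, and the first and last arrows of relations appear in Kl\'asz's description of $2$-Gorenstein monomial algebras \cite[Theorem~4.1]{Kl}.
Our map~$\phi$ rests on the fact, due to Athanasiadis~\cite{At}, that a nonnesting partition is determined by the minima and the sizes of its blocks.
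For ordinary Dyck paths, the description of~$\LK$ by complements of sets goes back to Panyushev~\cite{Pa}, as explained by Hopkins and Joseph \cite[Section~1]{HJ}.
The pairs of functions by which we extend it to periodic paths are close to the periodic parallelogram polyominoes of~\cite{BJN}.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $A=\FF Q/I$ is a Nakayama algebra with $n\geq 1$ arrows $\alpha_i\colon i\to i+1$.
In the linear case the vertices are $0,\dots,n$.
In the cyclic case we label vertices and arrows by all integers, where labels that are congruent modulo~$n$ denote the same object, and we list each path together with its translates by multiples of~$n$.
Paths are composed from left to right, and modules are right modules.
We write $e_i$ and~$S_i$ for the idempotent and the simple module at~$i$.
The numbers $c_i=\dim e_iA$ form the \Dfn{Kupisch series}, and we put $d_i=\dim Ae_i$.

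The ideal~$I$ is spanned by paths, so the non-zero paths form a basis of~$A$.
By a \Dfn{relation} we always mean a minimal one, that is, a path in~$I$ with no proper subpath in~$I$.
Relations have length at least two and none contains another.
In particular, an arrow begins at most one relation and ends at most one.

\begin{definition}
A relation $\alpha_a\cdots\alpha_b$ \Dfn{covers} its inner vertices $a+1,\dots,b$.
A vertex is \Dfn{free} if no relation covers it.
\end{definition}

\subsection{Relations and Dyck paths}

We use the coordinates of~\cite{MRS}, with \Dfn{horizontal steps} $h=(0,1)$ and \Dfn{vertical steps} $v=(1,0)$.
A \Dfn{Dyck path} of semilength~$n$ runs from $(0,0)$ to $(n,n)$ inside the region $x\leq y$.
An \Dfn{$n$-periodic Dyck path} is a bi-infinite path in this region that is invariant under translation by $(n,n)$.
In~\cite{MRS}, periodic paths are taken up to translation along the diagonal.
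Such a translation only relabels the quiver and commutes with everything below, so we keep the labels fixed.

A \Dfn{valley} is a point entered by~$v$ and left by~$h$.
A path is determined by its valleys $(x_k,y_k)$.
These can be any points with $x_k\leq y_k$ for which both coordinates increase strictly with~$k$, subject to the following condition.
For semilength~$n$, all coordinates lie in $V=\{1,\dots,n-1\}$.
For period~$n$, the set of valleys is non-empty and invariant under translation by $(n,n)$, and we put $V=\ZZ$.

The Dyck path~$D$ of~$A$ bounds the set of points $(i,j)$ such that the path from~$i$ to~$j$ is non-zero.
In other words, its last point on the line $x=i$ is $(i,i+c_i-1)$.
The point $(x,y)$ is a valley exactly when $(x-1,y)$ and $(x,y+1)$ belong to this set and $(x-1,y+1)$ does not.
Hence
\begin{equation}\label{eq:valley}
(x,y)\text{ is a valley of }D
\quad\Longleftrightarrow\quad
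\alpha_{x-1}\cdots\alpha_y\text{ is a relation},
\end{equation}
and this relation covers the vertices $x,\dots,y$.
Every ordinary or periodic Dyck path comes from exactly one algebra with labelled quiver.

An $n$-periodic path has $m$ valleys per period, where $1\leq m\leq n$.
We call it \Dfn{constant} if $m=n$.
This means that its steps alternate, or equivalently that the Kupisch series is constant, which is the case of a selfinjective algebra.

\subsection{Statistics on Dyck paths}

\begin{definition}
An ordinary or periodic Dyck path has
\begin{itemize}
\item a \Dfn{$1$-rise} with $x$-coordinate~$i$ if exactly one of its horizontal steps lies on the line $x=i$,
\item a \Dfn{$1$-cut} at position~$i$ if it has a horizontal step on the line $x=i$ and a vertical step on the line $y=i+1$,
\item a \Dfn{$2$-hill} at position~$i$ if it takes the steps $hhvv$ starting from $(i,i)$.
\end{itemize}
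It \Dfn{touches} the diagonal at~$t$ if it contains $(t,t)$.
For a periodic path, a \Dfn{return} at~$t$ is a valley $(t,t)$, and a \Dfn{rectangle} is a valley $(x_k,y_k)$ with $x_{k+1}>y_k+1$.
\end{definition}

The only Dyck paths of semilength~$2$ are $hhvv$ and $hvhv$.
Therefore
\begin{equation}\label{eq:hill}
\text{$2$-hill at $i$}
\quad\Longleftrightarrow\quad
\text{the path touches at $i$ and $i+2$, but not at $i+1$.}
\end{equation}

\subsection{Multiplication by an arrow}

All the homological information that we need comes from one observation.

\begin{lemma}\label{lem:kernel}
Let $\alpha_i$ be an arrow.
\begin{enumerate}
\item Left multiplication $\alpha_i\cdot\colon e_{i+1}A\to e_iA$ is injective if $\alpha_i$ begins no relation.
If $\alpha_ip$ is a relation, its kernel is $pA\neq0$.
\item Right multiplication $\cdot\alpha_i\colon Ae_i\to Ae_{i+1}$ is injective if $\alpha_i$ ends no relation.
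If $p\alpha_i$ is a relation, its kernel is $Ap\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first kernel is spanned by the non-zero paths~$q$ starting at $i+1$ with $\alpha_iq=0$.
Since~$q$ contains no relation, $\alpha_iq$ is zero exactly when it starts with a relation.
The second statement is symmetric.
\end{proof}

\section{Regular simple modules}
\label{sec:reg}

\begin{definition}
A simple module~$S$ is \Dfn{$k$-regular} if $\pd S=k$, if $\Ext^j_A(S,A)=0$ for $0\leq j<k$, and if $\dim\Ext^k_A(S,A)=1$.
\end{definition}

In the linear case $S_n$ is projective, and a Dyck path of semilength~$n$ has no $1$-rise, $1$-cut or $2$-hill at~$n$.
So from now on, $i$ denotes a vertex at which an arrow~$\alpha_i$ starts.

\subsection{Description in terms of relations}

\begin{theorem}\label{thm:relations}
For any Nakayama algebra, the module~$S_i$ is
\begin{enumerate}
\item $1$-regular if and only if $\alpha_i$ neither begins nor ends a relation,
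\item $2$-regular if and only if $i$ and $i+2$ are free and $i+1$ is not.
\end{enumerate}
\end{theorem}

\begin{proof}
The first syzygy of~$S_i$ is $\alpha_iA$, with projective cover $e_{i+1}A$.
By Lemma~\ref{lem:kernel}, $\alpha_iA$ is projective if and only if $\alpha_i$ begins no relation.

(1) We may thus assume that $\alpha_i$ begins no relation.
Applying $\Hom_A(-,A)$ to the resolution $0\to e_{i+1}A\to e_iA$ of~$S_i$ gives the map $\cdot\alpha_i\colon Ae_i\to Ae_{i+1}$.
Its cokernel $\Ext^1_A(S_i,A)$ is one-dimensional.
Its kernel $\Hom_A(S_i,A)$ vanishes if and only if $\alpha_i$ ends no relation.

(2) Suppose that $\pd S_i=2$.
Then $\alpha_i$ begins a relation $\alpha_ip$, and the second syzygy~$pA$ is projective.
If $p$ ends at~$j$, then $S_i$ has the resolution $0\to e_jA\to e_{i+1}A\to e_iA$, and the groups $\Ext^*_A(S_i,A)$ are the cohomology of
\begin{equation}\label{eq:complex}
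Ae_i\xrightarrow{\ \cdot\alpha_i\ }Ae_{i+1}\xrightarrow{\ \cdot p\ }Ae_j .
\end{equation}
The cokernel $Ae_j/Ap$ has as a basis the paths ending at~$j$ that are shorter than~$p$.
Its dimension is therefore the length of~$p$.
So $S_i$ can be $2$-regular only if $\alpha_i\alpha_{i+1}$ is a relation.
The condition on free vertices also implies this, because no other path has $i+1$ as an inner vertex without having $i$ or $i+2$ as well.

We may thus assume that $\alpha_i\alpha_{i+1}$ is a relation.
Then $i+1$ is not free.
No other relation contains $\alpha_i\alpha_{i+1}$, so $i$ is free if and only if $\alpha_i$ ends no relation, and $i+2$ is free if and only if $\alpha_{i+1}$ begins no relation.
The latter says that the second syzygy $\alpha_{i+1}A$ is projective, that is, $\pd S_i=2$.
In that case the complex~\eqref{eq:complex}, with $p=\alpha_{i+1}$, has a one-dimensional cokernel.
By Lemma~\ref{lem:kernel} it is exact in the middle, and its first map is injective if and only if $\alpha_i$ ends no relation.
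\end{proof}

The criterion in terms of the Kupisch series \cite[Theorem~3.3]{MRS} is a by-product, although we shall not need it.

\begin{corollary}
The module $S_i$ is $1$-regular if and only if $c_i-c_{i+1}=d_{i+1}-d_i=1$.
It is $2$-regular if and only if $c_i=d_{i+2}=2$ and $c_{i+1}-c_{i+2}=d_{i+1}-d_i=1$.
\end{corollary}

\begin{proof}
The two maps in Lemma~\ref{lem:kernel} have images of codimension one.
So $\alpha_i$ begins no relation if and only if $c_i-c_{i+1}=1$, and it ends none if and only if $d_{i+1}-d_i=1$.
Moreover, $c_i=d_{i+2}=2$ says that $\alpha_i\alpha_{i+1}$ is a relation.
Now compare with the preceding proof.
\end{proof}

\subsection{Description by rises and hills for LNakayama algebras}

\begin{theorem}\label{thm:phi}
There is an explicit bijection~$\phi$ on the Dyck paths of semilength~$n$ with the following property.
If $A$ is an LNakayama algebra with Dyck path~$D$, then $S_i$ is
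\begin{enumerate}
\item $1$-regular if and only if $\phi(D)$ has a $1$-rise with $x$-coordinate~$i$,
\item $2$-regular if and only if $\phi(D)$ has a $2$-hill at position~$i$.
\end{enumerate}
\end{theorem}

Represent the arrows by the points $0,\dots,n-1$, and draw an arc $(a,b)$ for each relation $\alpha_a\cdots\alpha_b$.
The arc diagrams that arise are exactly the \Dfn{nonnesting} ones, in which no two distinct arcs satisfy $a\leq a'<b'\leq b$.
The arcs link the points into increasing chains, which we call \Dfn{blocks}.
Let $r_i$ be the size of the block with minimum~$i$, or $0$ if there is no such block, and set
\[
\phi(D)=h^{r_0}v\,h^{r_1}v\cdots h^{r_{n-1}}v .
\]

\begin{lemma}\label{lem:phi}
The map~$\phi$ is a bijection on the Dyck paths of semilength~$n$.
The path $\phi(D)$ touches the diagonal at~$t$ if and only if $t$ is free.
\end{lemma}

\begin{proof}
The first point of $\phi(D)$ on the line $x=t$ is $(t,r_0+\dots+r_{t-1})$, and
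\[
r_0+\dots+r_{t-1}-t=\#\{\,j\geq t : \text{the block of $j$ has minimum less than $t$}\,\}.
\]
This number is non-negative and vanishes for $t=n$, so $\phi(D)$ is a Dyck path.
It vanishes if and only if no arc satisfies $a<t\leq b$, that is, if and only if $t$ is free.

Conversely, let $h^{r_0}v\cdots h^{r_{n-1}}v$ be any Dyck path.
We place the points $t=0,\dots,n-1$ in turn and show that every step is possible and forced.
If $r_t>0$, then $t$ starts a new block of prescribed size~$r_t$.
If $r_t=0$, then $t$ must be joined to the current end of a block that is not yet full.
Such a block exists, because only $t$ points have been placed and the prescribed sizes add up to $r_0+\dots+r_t\geq t+1$.
Among the ends of these blocks we must take the smallest one, say~$a$, since otherwise the new arc would be nested in the arc that leaves~$a$ later.
With this choice all later arcs start to the right of~$a$, so no nesting occurs.
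In the end all blocks are full, as $r_0+\dots+r_{n-1}=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phi}]
We have $r_i=1$ if and only if no arc begins or ends at~$i$, so (1) is Theorem~\ref{thm:relations}(1).
By Lemma~\ref{lem:phi} and~\eqref{eq:hill}, statement~(2) is Theorem~\ref{thm:relations}(2).
\end{proof}

\begin{example}
The algebra used to illustrate the bijections in~\cite{MRS} has Kupisch series $[2,4,3,3,5,5,5,4,3,4,3,2,3,2,1]$.
Its arc diagram, with the numbers~$r_i$ below it, is
\[
\begin{tikzpicture}[scale=0.72]
  \foreach \r [count=\i from 0] in {2,0,4,3,0,0,1,1,0,0,0,2,0,1}{
    \fill (\i,0) circle (.07);
    \node at (\i,-0.45) {\small $\i$};
    \node at (\i,-1.05) {\small $\r$};
  }
  \node at (-1,-0.45) {\small $i$};
  \node at (-1,-1.05) {\small $r_i$};
  \foreach \a/\b in {0/1,2/4,3/5,4/8,5/9,8/10,11/12}{
    \draw (\a,0) to[bend left=55] (\b,0);
  }
\end{tikzpicture}
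\]
The isolated points give the $1$-regular modules $S_6$, $S_7$ and~$S_{13}$.
The free vertices are $0,2,11,13,14$, so the $2$-regular modules are $S_0$ and~$S_{11}$.
The bijection of~\cite{MRS} gives $5,2$ in place of $4,3$.
Thus our~$\phi$ is a different map with the same two properties.
\end{example}

\subsection{Description by cuts and hills for LNakayama and CNakayama algebras}

We first recall the Lalanne-Kreweras involution~\cite{Kr,La} in our coordinates.
Let $p_j$ run increasingly through the $y$-coordinates of the midpoints of the factors~$hh$ of~$D$, and let $q_j$ run increasingly through the $x$-coordinates of the midpoints of the factors~$vv$.
Thus the $p_j$ are the elements of~$V$ that are not among the~$y_k$, and the $q_j$ are those that are not among the~$x_k$.
For an ordinary Dyck path, $\LK(D)$ is the path with valleys $(p_j,q_j)$.
For a periodic path one has to decide how to align the two sequences.
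The following formula does so without any choice.

Let $D$ be an ordinary or a non-constant periodic Dyck path.
Number its valleys consecutively, starting from~$1$ in the ordinary case and using all integers in the periodic case.
Put
\[
\xi(t)=\max\{k : x_k\leq t\},\qquad \eta(t)=\max\{k : y_k\leq t\},
\]
for $0\leq t<n$ with $\max\emptyset=0$, respectively for $t\in\ZZ$.
Then $x_k$ and $y_k$ are the places where $\xi$ and $\eta$ jump to the value~$k$.
Hence the pairs of integer-valued functions that occur are exactly those for which
\begin{enumerate}
\item[(a)] $\xi\geq\eta$, and both functions grow by $0$ or $1$ from each integer to the next;
\item[(b)] in the ordinary case, $\xi(0)=\eta(0)=0$ and $\xi(n-1)=\eta(n-1)$;
\item[(c)] in the periodic case, $\xi(t+n)-\xi(t)=\eta(t+n)-\eta(t)=m$ for all~$t$ and a fixed $m$ with $0<m<n$.
\end{enumerate}
In the periodic case, renumbering the valleys adds the same constant to $\xi$ and~$\eta$.

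\begin{definition}\label{def:LK}
Let $\LK(D)$ be the path given by the pair
\[
\xi^*(t)=t-\eta(t),\qquad \eta^*(t)=t-\xi(t).
\]
\end{definition}

This substitution preserves (a), (b) and~(c), with $n-m$ in place of~$m$.
It is compatible with adding a constant, and it is its own inverse.
So $\LK$ is an involution, both on ordinary and on non-constant periodic Dyck paths.
The function $\xi^*$ jumps exactly where $\eta$ does not, and $\eta^*$ jumps exactly where $\xi$ does not.
The valleys of $\LK(D)$ therefore have the $p_j$ as $x$-coordinates and the $q_j$ as $y$-coordinates.
In particular, we recover the classical map on ordinary paths.
Proposition~\ref{prop:compare} below shows that we also recover the periodic map of~\cite{MRS}.

\begin{theorem}\label{thm:LK}
Let $A$ be an LNakayama algebra, or a CNakayama algebra with non-constant Kupisch series, and let $D$ be its Dyck path.
Then $S_i$ is
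\begin{enumerate}
\item $1$-regular if and only if $\LK(D)$ has a $1$-cut at position~$i$,
\item $2$-regular if and only if $\LK(D)$ has a $2$-hill at position~$i$.
\end{enumerate}
\end{theorem}

If the Kupisch series is constant, then every arrow begins a relation and no vertex is free, so there are no $1$- or $2$-regular simple modules.

\begin{lemma}\label{lem:LK}
The path $\LK(D)$ touches the diagonal at~$t$ if and only if $t$ is free.
\end{lemma}

\begin{proof}
For the end points $t=0$ and $t=n$ of an ordinary path both statements hold, so let $t\in V$.
The inequalities $x_k\leq t\leq y_k$ are equivalent to $\eta(t-1)<k\leq\xi(t)$.
By~\eqref{eq:valley}, $t$ is thus free if and only if $\xi(t)\leq\eta(t-1)$.

In the same way, $y_k\leq t\leq x_k$ is equivalent to $\xi(t-1)<k\leq\eta(t)$.
So a path has the valley $(t,t)$ if and only if $\xi(t-1)<\eta(t)$.
For $\LK(D)$ this reads $t-1-\eta(t-1)<t-\xi(t)$, which is again $\xi(t)\leq\eta(t-1)$.
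\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LK}]
The path $\LK(D)$ has a horizontal step on the line $x=i$ if and only if it has a valley on this line or starts on it.
This happens exactly when $i$ is not among the~$y_k$, that is, by~\eqref{eq:valley}, when $\alpha_i$ ends no relation.
Likewise, $\LK(D)$ has a vertical step on the line $y=i+1$ if and only if it has a valley on this line or ends on it.
This happens exactly when $i+1$ is not among the~$x_k$, that is, when $\alpha_i$ begins no relation.
So (1) is Theorem~\ref{thm:relations}(1).
By Lemma~\ref{lem:LK} and~\eqref{eq:hill}, statement~(2) is Theorem~\ref{thm:relations}(2).
\end{proof}

It remains to compare with the periodic map of~\cite{MRS}.
Let $\DyckP_n$ be the set of non-constant $n$-periodic paths with a return, and let $\DyckH_n$ be the set of $n$-periodic paths with a rectangle, which are necessarily non-constant.
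For $D\in\DyckP_n\cup\DyckH_n$, that map is defined by choosing~$t$ such that either $(t,t)$ is a return or $t=y_k+1$ for a rectangle $(x_k,y_k)$.
The $p_j$ larger than~$t$ are paired in order with the $q_j$ larger than~$t$, and in the second case $t$ is also paired with itself.
These pairs, extended periodically, are the valleys of the image.

\begin{proposition}\label{prop:compare}
For every choice of~$t$, this rule produces the path $\LK(D)$ of Definition~\ref{def:LK}.
Moreover, $\LK$ interchanges $\DyckP_n$ and~$\DyckH_n$.
\end{proposition}

\begin{proof}
For both kinds of~$t$ we have $\xi(t)=\eta(t)$, and hence $\xi^*(t)=\eta^*(t)$.
So the jumps of $\xi^*$ and $\eta^*$ after~$t$ are paired in order.
In the second case $t$ is free, so $(t,t)$ is a valley of $\LK(D)$ by Lemma~\ref{lem:LK}.
Finally, $D$ has a rectangle if and only if some vertex is free, and by the same lemma this holds if and only if $\LK(D)$ has a return.
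\end{proof}

Thus Theorem~\ref{thm:LK} and Proposition~\ref{prop:compare} contain \cite[Theorems~3.11, 3.27 and~3.33]{MRS}.

\begin{example}
The CNakayama algebra with Kupisch series $[4,3]$ is noted in~\cite{MRS} as having a $1$-regular simple module although its path is not in $\DyckP_2\cup\DyckH_2$.
Its valleys are $(2k,2k+1)$, so $\xi(t)=\lfloor t/2\rfloor$ and $\eta(t)=\lfloor (t-1)/2\rfloor$.
We find $\xi^*=\xi+1$ and $\eta^*=\eta+1$, that is, $\LK(D)=D$.
This path has its $1$-cuts at the even positions and has no $2$-hill.
Hence $S_0$ is $1$-regular, $S_1$ is not, and neither is $2$-regular.
\end{example}

We close with the bound on exact structures from~\cite{MRS}.
Enomoto's theorem \cite[Theorem~3.7]{En} states that the exact structures on the category of finitely generated projective $A$-modules correspond bijectively to the sets of isomorphism classes of $2$-regular simple modules.

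\begin{corollary}
A Nakayama algebra with $n$ arrows has at most $2^{\lfloor n/2\rfloor}$ exact structures on its category of finitely generated projective modules.
The bound is attained both for the linear and for the cyclic quiver.
\end{corollary}

\begin{proof}
By the proof of Theorem~\ref{thm:relations}, a $2$-regular module~$S_i$ gives a relation $\alpha_i\alpha_{i+1}$ on two distinct arrows that occur in no other relation.
So there are at most $\lfloor n/2\rfloor$ such modules.
For $n\geq2$, the relations $\alpha_{2j}\alpha_{2j+1}$ with $0\leq j<\lfloor n/2\rfloor$ give exactly this many.
For $n=1$ every algebra attains the bound.
\end{proof}

\begin{thebibliography}{MRS}

\bibitem[At]{At}
C.~A. Athanasiadis, \emph{On noncrossing and nonnesting partitions for classical reflection groups}, Electron. J. Combin. \textbf{5} (1998), R42.

\bibitem[BJN]{BJN}
R.~Biagioli, F.~Jouhet and P.~Nadeau, \emph{321-avoiding affine permutations and their many heaps}, arXiv:1710.03568.

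\bibitem[En]{En}
H.~Enomoto, \emph{Classifications of exact structures and Cohen-Macaulay-finite algebras}, Adv. Math. \textbf{335} (2018), 838--877.

\bibitem[GHZ]{GHZ}
E.~L. Green, D.~Happel and D.~Zacharia, \emph{Projective resolutions over Artin algebras with zero relations}, Illinois J. Math. \textbf{29} (1985), 180--190.

\bibitem[HJ]{HJ}
S.~Hopkins and M.~Joseph, \emph{The birational Lalanne-Kreweras involution}, arXiv:2012.15795.

\bibitem[Kl]{Kl}
V.~Kl\'asz, \emph{The Auslander-Gorenstein condition for monomial algebras}, arXiv:2508.06957.

\bibitem[Kr]{Kr}
G.~Kreweras, \emph{Sur les \'eventails de segments}, Cahiers du B.U.R.O. \textbf{15} (1970), 3--41.

\bibitem[La]{La}
J.-C. Lalanne, \emph{Une involution sur les chemins de Dyck}, European J. Combin. \textbf{13} (1992), 477--487.

\bibitem[MRS]{MRS}
R.~Marczinzik, M.~Rubey and C.~Stump, \emph{A combinatorial classification of 2-regular simple modules for Nakayama algebras}, arXiv:1811.05846.

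\bibitem[Pa]{Pa}
D.~I. Panyushev, \emph{ad-nilpotent ideals of a Borel subalgebra: generators and duality}, J. Algebra \textbf{274} (2004), 822--846.

\bibitem[Se]{Se}
E.~Sen, \emph{The $\varphi$-dimension of cyclic Nakayama algebras}, arXiv:1806.01449.

\end{thebibliography}

\end{document}
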